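\documentclass[12pt]{article}
\usepackage[height=8.85in,width=6.45in]{geometry}
\usepackage{amsmath,amssymb,cite}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ee}{\mathbf{e}}

\title{Non-Invertible Gauss Law and Duality Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine every Gauss law of a 3+1d theory of $r$ photons coupled to neutral scalars, for an arbitrary duality monodromy group $\Gamma\subset \Sp(2r,\Z)$. The Gauss laws of unitary topological surface defects correspond one-to-one to $\Gamma$-invariant probability measures on the torus of naive 1-form symmetry angles. Defects with finitely many vacua come from finite orbits. The known non-invertible Gauss law of axion-Maxwell theory is the simplest case. We show that its defect is minimal, and that irrational angles require infinitely many vacua. We then ask whether the Gauss laws detect all conserved charges. They do in every axion model, on surfaces of any genus, and they do for every solvable $\Gamma$. For Zariski dense monodromy with a conifold point and $r\geq2$, they do if and only if $\Gamma$ is arithmetic. For the quintic, we give two D-brane charges that cannot be converted into each other, although every Gauss law assigns them the same value.
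\end{abstract}

\tableofcontents

\section{Introduction}

Many familiar 3+1d gauge theories have topological operators \cite{GKSW} that do not form a group. See \cite{CLS0,CO} for the chiral symmetry of QED and \cite{Kaidi} for a review. A basic example is the Gauss law of axion-Maxwell theory. A monopole that circles an axion string picks up electric charge \cite{Witten}, so this charge is not conserved. Choi, Lam and Shao \cite{CLS}, and independently Yokokura \cite{Yokokura}, found that a non-invertible 1-form symmetry remains. At minimal axion-photon coupling there is a topological surface $\cD^{(1)}_{p/N}$ for each reduced fraction $p/N$. Its eigenvalue on a dyon of magnetic charge $m$ and electric charge $q$ is \cite{CLS}
\begin{equation}\label{CLSlaw}
e^{2\pi i pq/N}\quad\text{if } N\mid m\,,\qquad 0\quad\text{otherwise}\,.
\end{equation}

Later work computed the fusion rules and associators of these defects \cite{DDR}, studied their consequences \cite{CFLS,HNY,SC}, and extended them to any number of axions and photons \cite{LM}. For the closely related chiral symmetry, irrational angles were reached using defects with a continuum of vacua \cite{Karasik,GEI,AAT}. These works construct particular defects, for scalars whose periodicity shifts theta angles. They do not decide whether other Gauss laws exist, or whether the Gauss laws measure every conserved charge.

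In this paper we address both questions for the Euclidean Lagrangian
\begin{equation}\label{L}
\frac12 g_{ij}(\phi)\,d\phi^i\wedge\star d\phi^j+\frac{1}{4\pi}\mathrm{Im}\,\tau_{IJ}(\phi)\,F^I\wedge\star F^J-\frac{i}{4\pi}\mathrm{Re}\,\tau_{IJ}(\phi)\,F^I\wedge F^J\,,
\end{equation}
with $I,J=1,\dots,r$. Around a loop in the scalar manifold, $\tau$ may undergo any electric-magnetic duality. These dualities form a group $\Gamma\subset\Sp(2r,\Z)$ acting on the charge lattice $\Lambda=\Z^{2r}$. Axion models, the axio-dilaton, Coulomb branches and Calabi-Yau compactifications are all of this type. The conserved charge of a dyon is its orbit $\Gamma\gamma\subset\Lambda$.

By the \emph{Gauss law} of a topological surface defect $\cD$ we mean its eigenvalue $\lambda_\cD(\gamma)$ on a sphere around the charge $\gamma$, normalized by $\lambda_\cD(0)=1$. We call the Gauss laws of a theory \emph{complete} if they distinguish all the orbits. Our results are the following.

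\begin{itemize}
\item[(I)] The Gauss laws of unitary defects are exactly the functions
\begin{equation}\label{main}
\lambda(\gamma)=\int_\T d\mu(\alpha)\,e^{2\pi i\alpha(\gamma)}\,,\qquad \T=\mathrm{Hom}(\Lambda,\R/\Z)\,,
\end{equation}
where $\mu$ is a $\Gamma$-invariant probability measure. The smallest number of vacua of a defect with this Gauss law is the number of points in the support of $\mu$.

\item[(II)] The Gauss laws are complete whenever $\Gamma$ has a solvable subgroup of finite index. In axion models, the defects and the winding symmetry determine the conserved charges on a surface of any genus.

\item[(III)] Let $r\geq2$. Suppose $\Gamma$ is Zariski dense in $\Sp(2r)$ and contains a symplectic transvection, as it does at a conifold point. Then the Gauss laws are complete if and only if $\Gamma$ has finite index in $\Sp(2r,\Z)$.
\end{itemize}

Equation \eqref{CLSlaw} is \eqref{main} for an orbit of $N$ points. A Zariski dense group is called \emph{arithmetic} if it has finite index and \emph{thin} otherwise. By (III), thin monodromy leads to an exact selection rule that no Gauss law explains. This happens for type IIA string theory on the quintic, where we find that the charges with Chern characters
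\begin{equation}\label{pair}
1\qquad\text{and}\qquad 26-25H^2
\end{equation}
lie in different orbits and agree under every Gauss law. Here $H$ is the hyperplane class.

Several ingredients are known. Summing surface operators over an orbit is the standard construction for finite $\Gamma$, as in $O(2)$ gauge theory \cite{HMMRRV,NTU,AGR}. Closely related ideas appear for solitonic symmetries \cite{CT} and in the gauging of parameter spaces \cite{ASY}. The 0-form symmetries of theories of the form \eqref{L} were studied in \cite{AM}, and the role of Calabi-Yau monodromy groups in quantum gravity in \cite{DHRTVX}. To our knowledge, the exhaustiveness and minimality in (I), the completeness criteria (II) and (III), and the example \eqref{pair} are new.

Section \ref{sec:construction} constructs the defects, and Section \ref{sec:classification} shows that there are no other Gauss laws. These two sections are field theory derivations, with the assumptions stated there. Given (I), the results (II) and (III) are mathematical statements, which we prove in Sections \ref{sec:action} and \ref{sec:selection}. Section \ref{sec:applications} treats the quintic and the Completeness Hypothesis, and Section \ref{sec:summary} is a summary. The facts we need about arithmetic groups are in Appendix \ref{app}.

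\section{Non-Invertible Symmetries from Monodromy}\label{sec:construction}

Throughout, spacetime is spin. Surfaces are closed, connected, oriented and embedded with trivial normal bundle. We write $\ee(x)=e^{2\pi ix}$, and $\langle\,,\rangle$ for the Dirac pairing on $\Lambda$.

\subsection{Fluxes and Charged Lines}

The scalars $\phi$ take values in a connected manifold $M$, from which the points with massless charged particles have been removed. The effective theory has no dynamical charges or strings, and it is infrared free in each vacuum. Neutral matter and higher-derivative terms that respect this can be added without changing the discussion.

The Bianchi identities and the equations of motion say that
\begin{equation}
\cF=\frac{1}{2\pi}\left(F^I,\,G_I\right)\,,\qquad G_I=-i\,\mathrm{Im}\,\tau_{IJ}\star F^J-\mathrm{Re}\,\tau_{IJ}F^J
\end{equation}
is closed. Its periods are the charges $\gamma=(m,q)$. The monodromy $\pi_1(M)\to\Gamma$ turns $\Lambda$ into a local system on $M$, and the theory is defined by patching duality frames. As part of this definition, Dirac quantization states that the flux is a class in the twisted cohomology $H^2(\,\cdot\,;\phi^*\Lambda)$ of spacetime \cite{LS}.

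Choose a duality frame at one point of a surface $\Sigma$. Let $\Gamma_\Sigma\subset\Gamma$ be generated by the monodromies of $\phi$ around the loops of $\Sigma$. By Poincar\'e duality, the flux through $\Sigma$ is
\begin{equation}\label{flux}
[\cF]_\Sigma\in H^2(\Sigma;\phi^*\Lambda)=\Lambda\Big/\sum_{g\in\Gamma_\Sigma}(g-1)\Lambda\,.
\end{equation}
A change of frame by $h\in\Gamma$ acts on the flux by $h$ and conjugates $\Gamma_\Sigma$.

On a sphere $\Gamma_\Sigma$ is trivial, and the frame-independent content of the flux is an orbit $\Gamma\gamma$. This orbit is conserved. Indeed, a moving sphere sweeps out $S^2\times[0,1]$, which is simply connected. One frame therefore covers the whole history, and in that frame the flux is constant. No finer function of the charge is conserved, since $\gamma$ becomes $g\gamma$ when the scalars near a dyon go around a loop in $M$. We write $W_\gamma$ for the Wilson-'t Hooft line with charge $\gamma$ in a given vacuum and frame. The scalars are regular on this line.

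\subsection{Non-Invertible 1-form Symmetry}

For a fixed configuration of $\phi$ the photons are free. They have the usual topological surfaces \cite{GW,GKSW}
\begin{equation}
U_\alpha(\Sigma)=\ee\big(\alpha([\cF]_\Sigma)\big)\,,\qquad \alpha\in\T\,.
\end{equation}
In a single frame we write $\alpha=(b,a)$ with $\alpha(\gamma)=b\cdot m+a\cdot q$, so that $U_\alpha=\exp\left[i\oint(b\cdot F+a\cdot G)\right]$. Since $\Sigma$ can be pushed off itself, these operators commute on a given surface, and $U_\alpha U_\beta=U_{\alpha+\beta}$.

The group $\Gamma$ acts on $\T$ by $(g\alpha)(\gamma)=\alpha(g^{-1}\gamma)$. By \eqref{flux}, $U_\alpha(\Sigma)$ is defined exactly when $\alpha$ lies in the fixed set $\T^{\Gamma_\Sigma}$. It also depends on the frame, unless $\alpha$ is fixed by all of $\Gamma$. Both problems are solved by averaging. For a $\Gamma$-invariant probability measure $\mu$, define
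\begin{equation}\label{Dmu}
\cD_\mu(\Sigma)=\int_{\T^{\Gamma_\Sigma}}d\mu(\alpha)\,U_\alpha(\Sigma)\,.
\end{equation}

A change of frame by $h$ is undone by the substitution $\alpha\to h\alpha$, which preserves $\mu$. Hence \eqref{Dmu} is well defined. It is also topological. Deform $\Sigma$ along a cylinder $\Sigma\times[0,1]$ that meets no charged line or string. The cylinder retracts onto either end, so the two ends have the same $\Gamma_\Sigma$ and the same flux. This holds for each configuration of $\phi$, and so it holds after integrating over $\phi$. On a sphere around $W_\gamma$, the operator \eqref{Dmu} has the eigenvalue \eqref{main}.

The most important case is a finite orbit $\Omega\subset\T$. With the counting measure we obtain
\begin{equation}\label{DO}
\cD_\Omega(\Sigma)=\sum_{\alpha\in\Omega\cap\T^{\Gamma_\Sigma}}U_\alpha(\Sigma)\,.
\end{equation}
This has a local worldsheet description. The action of $\pi_1(M)$ on $\Omega$ defines a finite covering $M_\Omega\to M$, and each point of $M_\Omega$ specifies an angle $\alpha$. Introduce a field $\chi:\Sigma\to M_\Omega$ that is constrained to project to $\phi$, and weight it by $U_\chi$. The solutions of the constraint are the terms of \eqref{DO}. Thus $\cD_\Omega$ supports a 1+1d theory with $|\Omega|$ vacua and no propagating modes. When it extends in time, its Hilbert space is a finite direct sum of twisted Hilbert spaces of the $U_\alpha$.

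The product $\cD_\Omega\times\cD_{\Omega'}$ is the sum of $U_{\alpha+\beta}$ over pairs $(\alpha,\beta)\in\Omega\times\Omega'$ fixed by $\Gamma_\Sigma$. It has $|\Omega||\Omega'|$ vacua. In particular, $\cD_\Omega$ is invertible only for $|\Omega|=1$.

If $\mu$ has infinite support, $\cD_\mu$ has infinitely many vacua. It is then a defect only in the wider sense of \cite{Karasik,GEI}. We allow such defects because this strengthens our negative results. All our completeness results use finite orbits alone.

\subsection{Axion-Maxwell Theory}

For one axion $\theta$ with coupling $K$, we have $\mathrm{Im}\,\tau=2\pi/e^2$ and $\mathrm{Re}\,\tau=K\theta/2\pi$. Then $G/2\pi$ is the Page current, and $\theta\to\theta+2\pi$ acts as
\begin{equation}
(m,q)\to(m,q-Km)\,,\qquad (b,a)\to(b+Ka,a)\,.
\end{equation}
At $K=1$, the defect of \cite{CLS} is
\begin{equation}
\cD^{(1)}_{p/N}=\int[D\chi\,Dc]\exp\left[i\oint_\Sigma\left(-\frac{2\pi i p}{Ne^2}\star F+\frac{1}{2\pi}(N\chi+p\theta)\,dc+\frac{1}{2\pi}\chi F\right)\right],
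\end{equation}
where $\chi$ is a compact scalar and $c$ is a $U(1)$ gauge field on $\Sigma$. The integral over $c$ imposes $e^{i(N\chi+p\theta)}=1$. This has no solution unless every winding of $\theta$ on $\Sigma$ is a multiple of $N$. In that case there are $N$ solutions, given locally by $\chi=-(p\theta+2\pi k)/N$. On these solutions the exponent becomes $i\oint(pG-kF)/N$. Therefore, up to an Euler counterterm,
\begin{equation}
\cD^{(1)}_{p/N}=\cD_\Omega\,,\qquad \Omega=\left\{\left(-\tfrac kN,\tfrac pN\right):k\in\Z_N\right\}.
\end{equation}
The vacua of the worldsheet $\Z_N$ gauge theory are the points of a monodromy orbit.

\section{Classification of Gauss Laws}\label{sec:classification}

We now prove the converse. Let $\cD$ be any topological surface defect. We assume that it is unitary in the usual Euclidean sense of reflection positivity, and that $0<\langle\cD(S^2)\rangle<\infty$. An Euler counterterm then sets $\langle\cD(S^2)\rangle=1$. We make no assumption about its worldsheet description.

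We will use two standard properties of topological surfaces. First, local operators pass freely through $\cD$, because a point cannot link a surface in four dimensions. For the same reason, $\cD$ stays topological when the action is deformed by local operators \cite{GKSW}. Second, $\cD$ is insensitive to scale, so its Gauss law can be computed at long distances. There $\phi$ is frozen at its vacuum value $\phi_0$, and the photons form a free Maxwell theory. The \emph{number of vacua} of $\cD$ is the dimension of its algebra of topological point operators in this limit.

\subsection{Monodromy Invariance}

Shrinking $\cD(S^2)$ onto the simple line $W_\gamma$ gives a number $\lambda_\cD(\gamma;\phi_0)$. Add a position-dependent potential that drives $\phi$ slowly along a path in $M$ as we move along the line. The charge of the line is parallel transported along this path.

The sphere can slide along the line without changing the correlator. At each position, shrinking it gives $\lambda_\cD$ for the local values of $\gamma$ and $\phi$. Hence $\lambda_\cD$ is constant under parallel transport. For a closed path this gives
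\begin{equation}\label{inv}
\lambda_\cD(g\gamma)=\lambda_\cD(\gamma)\,,\qquad g\in\Gamma\,,
\end{equation}
and we can drop $\phi_0$ from the notation.

\subsection{Positivity}

In free Maxwell theory, a Wilson-'t Hooft loop that bounds a disk $B$ equals the exponentiated flux through that disk. Let $S_\gamma(B)$ be this exponential, built from the local field strength, and set
\begin{equation}
V_\gamma(B)=W_\gamma(\partial B)\,S_\gamma(B)^{-1}\,.
\end{equation}
We choose the counterterms on $\partial B$ so that $V_\gamma(B)=1$ when no defect meets $B$. Both factors are multiplicative in $\gamma$, and so $V_\gamma V_{\gamma'}=V_{\gamma+\gamma'}$.

Now let $\cD$ pierce $B$ at one point. Any part of the disk away from that point can be removed without changing $V_\gamma(B)$. Hence $V_\gamma(B)$ shrinks to a topological point operator $u_\gamma$ on $\cD$, which is the Aharonov-Bohm holonomy around the defect. These operators obey
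\begin{equation}
u_\gamma u_{\gamma'}=u_{\gamma+\gamma'}\,,\qquad u_0=1\,,\qquad u_\gamma^\dagger=u_{-\gamma}\,.
\end{equation}

Consider $\cD(S^2)$ linked once with $\partial B$, and evaluate its correlator with $V_\gamma(B)$ in two ways. Shrinking the disk gives $\langle u_\gamma\rangle_{S^2}$. Alternatively, $S_\gamma(B)$ is made of local operators, so we can shrink the sphere through it onto the line. This gives $\lambda_\cD(\gamma)$. Thus
\begin{equation}
\lambda_\cD(\gamma)=\langle u_\gamma\rangle_{S^2}\,.
\end{equation}
Insert $u=\sum_j c_j u_{\gamma_j}$ at one pole of the sphere and its mirror image at the other. Reflection positivity gives
\begin{equation}\label{pos}
\sum_{i,j}\bar c_i c_j\,\lambda_\cD(\gamma_j-\gamma_i)=\langle u^\dagger u\rangle_{S^2}\geq0\,.
\end{equation}

So $\lambda_\cD$ is a positive-definite function on $\Lambda$ with $\lambda_\cD(0)=1$. By Bochner's theorem \cite{Rudin}, it is the Fourier transform \eqref{main} of a unique probability measure $\mu$ on $\T$. Uniqueness and \eqref{inv} imply that $\mu$ is $\Gamma$-invariant.

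\subsection{The Number of Vacua}

Suppose $\cD$ has $n<\infty$ vacua. The $u_\gamma$ then span a space of dimension at most $n$, so every matrix $\lambda_\cD(\gamma_j-\gamma_i)$ has rank at most $n$. This matrix is also the Gram matrix of the functions $\ee(\alpha(\gamma_j))$ in $L^2(\mu)$, and these functions span a dense subspace. Hence $\dim L^2(\mu)\leq n$, and $\mu$ is supported on at most $n$ points.

A finitely supported invariant measure is a convex combination of uniform measures on finite orbits. The direct sum of the corresponding $\cD_\Omega$, with an Euler counterterm on each summand to fix its weight, attains the bound. This completes the derivation of (I).

As an example, suppose a defect in axion-Maxwell theory acts on every Wilson line by $\ee(aq)$. Then $\mu$ is supported on the circle with this value of $a$, and it is invariant under $b\to b+Ka$. For $a=p/N$, the defect needs at least $N/\gcd(N,K)$ vacua. At $K=1$, the $\Z_N$ gauge theory of \cite{CLS} therefore cannot be replaced by anything smaller. For irrational $a$ and $K\neq0$, no defect with finitely many vacua exists.

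Result (I) classifies Gauss laws rather than defects. For instance, stacking a condensation defect \cite{RSS} of the winding symmetry does not change $\lambda_\cD$.

\section{Action of Non-Invertible Symmetries}\label{sec:action}

\subsection{Non-Invertible Gauss Law}\label{sec:congruence}

The Gauss law of a finite orbit is
\begin{equation}\label{lambdaO}
\lambda_\Omega(\gamma)=\frac{1}{|\Omega|}\sum_{\alpha\in\Omega}\ee(\alpha(\gamma))\,.
\end{equation}
The points of order dividing $N$ form a finite invariant set $\T[N]$. Every rational angle therefore has a finite orbit, whatever $\Gamma$ is.

For example, $\Gamma=\Sp(2r,\Z)$ leaves no invertible 1-form symmetry of this type, but the points of order exactly $N$ form an orbit $\Omega_N$. The sum of $\ee(\alpha(\gamma))$ over $\T[N]$ is $N^{2r}$ if $\gamma\in N\Lambda$ and zero otherwise. M\"obius inversion then gives
\begin{equation}
|\Omega_N|\,\lambda_{\Omega_N}(\gamma)=\sum_{d\mid N,\ \gamma\in d\Lambda}d^{2r}\,\text{M\"ob}(N/d)\,.
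\end{equation}
These Gauss laws measure the greatest common divisor of the charges.

For general $\Gamma$, say that two charges are \emph{congruent} if they lie in the same orbit modulo every integer:
\begin{equation}\label{approx}
\gamma\approx\gamma'\quad\Longleftrightarrow\quad\gamma'\in\Gamma\gamma+N\Lambda\ \text{ for all } N\geq1\,.
\end{equation}
We claim that \emph{two charges agree under all defects with finitely many vacua if and only if they are congruent}.

Suppose first that they agree. Let $C$ be the image of $\Gamma\gamma$ in $\Lambda/N\Lambda$. Fourier inversion on this finite group expresses the indicator function of $C$ as
\begin{equation}
1_C(x)=\frac{|C|}{N^{2r}}\sum_{\Omega\subset\T[N]}|\Omega|\,\overline{\lambda_\Omega(\gamma)}\,\lambda_\Omega(x)\,.
\end{equation}
Hence $1_C(\gamma')=1_C(\gamma)=1$ for every $N$, and $\gamma\approx\gamma'$.

Conversely, suppose $\gamma\approx\gamma'$. For $\Omega\subset\T[N]$, the function $\lambda_\Omega$ is $\Gamma$-invariant and depends only on the charge modulo $N$. It therefore agrees on $\gamma$ and $\gamma'$. A finite orbit may also contain an irrational point $\alpha_0$, whose stabilizer $\Gamma_0$ has finite index. Consider the function
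\begin{equation}
\alpha\ \mapsto\sum_{g\in\Gamma/\Gamma_0}\Big[\ee\big((g\alpha)(\gamma)\big)-\ee\big((g\alpha)(\gamma')\big)\Big]
\end{equation}
on the closed subgroup $\T^{\Gamma_0}$. It is continuous, and it vanishes at rational points by the case just treated. Rational points are dense in any closed subgroup of a torus, so it also vanishes at $\alpha_0$. This proves the claim.

\subsection{Axions}

Take $n$ axions with $\mathrm{Re}\,\tau=\theta^iK_i/2\pi$, where the $K_i$ are symmetric integer $r\times r$ matrices. Defects for these theories were constructed in \cite{LM}. A winding $w\in\Z^n$ acts by
\begin{equation}
(m,q)\to(m,q-K(w)m)\,,\qquad(b,a)\to(b+K(w)a,a)\,,\qquad K(w)=w^iK_i\,.
\end{equation}
Let $H_a\subset(\R/\Z)^r$ be the closure of the group generated by $K_1a,\dots,K_na$.

The angle $a$ is invariant. At fixed $a$, an invariant measure is preserved by the translations $K(w)a$, and hence by all of $H_a$. Every invariant measure is therefore a mixture of the uniform measures $\mu_{b,a}$ on the cosets $(b+H_a)\times\{a\}$. Such a coset is finite exactly when all the $K_ia$ are rational, and the minimal number of vacua is then $|H_a|$.

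Now let $\Sigma$ have genus $g$, with windings $w_1,\dots,w_{2g}$. By \eqref{flux}, $q$ is defined modulo the lattices $K(w_s)\Z^r$. A change of frame shifts it further by the vectors $K_im$. The conserved charges on $\Sigma$ are thus
\begin{equation}\label{sector}
w_s\,,\quad m\,,\quad q \bmod L\,,\qquad\text{where}\quad L=\sum_{s}K(w_s)\Z^r+\sum_i\Z\,K_im\,.
\end{equation}

Let us evaluate \eqref{Dmu}. The coset is fixed by $\Gamma_\Sigma$ if $K(w_s)a=0$ for all $s$, and otherwise it contains no fixed point. The average of $\ee(h\cdot m)$ over $h\in H_a$ is one if $a\cdot K_im=0$ for all $i$, and zero otherwise. Here all equalities are modulo integers. Since the $K_i$ are symmetric, the two conditions together say that $a$ annihilates $L$. We find
\begin{equation}\label{axionlaw}
\cD_{\mu_{b,a}}(\Sigma)=\begin{cases}\ee(b\cdot m+a\cdot q)&\text{if } a\cdot L\subset\Z\,,\\ 0&\text{otherwise}\,.\end{cases}
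\end{equation}

The winding symmetry lines measure the $w_s$, and the operators with $a=0$ measure $m$. These data fix $L$. The rational angles $a$ that annihilate $L$ are all the characters of finite order of $\Z^r/L$. Such characters separate the elements of any finitely generated abelian group. We conclude that the defects with finitely many vacua, together with the winding lines, determine all the charges \eqref{sector}.

For one axion and one photon, the electric charge is thus conserved and measured exactly modulo $K\gcd(m,w_1,\dots,w_{2g})$.

\subsection{Solvable Monodromy}

An axion can also couple to $F$ and $G$ in such a way that no frame makes its monodromy a shift of theta angles. More generally, suppose only that $\Gamma$ has a solvable subgroup of finite index. We use two theorems:
\begin{itemize}
\item Solvable groups of integer matrices are polycyclic (Mal'cev; see \cite{Segal}).
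\item In a group with a polycyclic subgroup of finite index, two elements that are not conjugate remain non-conjugate in some finite quotient \cite{Remeslennikov,Formanek}.
\end{itemize}

By the first theorem, the second applies to $P=\Lambda\rtimes\Gamma$. Two elements of $\Lambda$ are conjugate in $P$ exactly when they lie in the same $\Gamma$-orbit. If $\gamma'\notin\Gamma\gamma$, choose a finite quotient of $P$ in which they are not conjugate. Its kernel contains $N\Lambda$ for some $N$, so $\gamma'\notin\Gamma\gamma+N\Lambda$. By Section \ref{sec:congruence}, some $\cD_\Omega$ distinguishes the two charges. This finishes the proof of (II).

\section{Selection Rules beyond the Gauss Law}\label{sec:selection}

When particles of a single charge become massless on a locus of real codimension two, the monodromy around that locus is a power of
\begin{equation}
T_v(\gamma)=\gamma-\langle v,\gamma\rangle v\,,
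\end{equation}
with $v$ along that charge. Note that $gT_vg^{-1}=T_{gv}$. In this section we assume that $\Gamma$ is Zariski dense in $\Sp(2r)$, and that it contains $T_\delta^k$ for some primitive $\delta$ and some $k\neq0$.

\subsection{Defects with a Continuum of Vacua}\label{sec:rigidity}

We first show that infinitely many vacua give no further information about a nonzero charge. Precisely, \emph{every invariant probability measure is a convex combination of the Haar measure on $\T$ and uniform measures on orbits of rational points}. This is a special case of deep results on stationary measures \cite{BFLM,BQ}. With a transvection available, there is a short direct proof.

Let $\Delta=\Gamma\delta$. For $\gamma\neq0$, the polynomial $g\mapsto\langle g\delta,\gamma\rangle$ does not vanish identically on the irreducible variety $\Sp(2r)$. Neither does a product of two such polynomials. Zariski density then gives:
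\begin{itemize}
\item[(a)] Every $\gamma\neq0$ pairs nontrivially with some $v\in\Delta$. In particular, $\Delta$ spans $\Lambda\otimes\Q$.
\item[(b)] Any two elements of $\Delta$ pair nontrivially with a common third element.
\end{itemize}

Let $\mu$ be invariant. For $v\in\Delta$, let $E_v\subset\T$ be the set on which $\alpha(v)$ is irrational, and let $\mu_v$ be the restriction of $\mu$ to $E_v$. We have $T_v^k\in\Gamma$ and
\begin{equation}
(T_v^{jk}\alpha)(\gamma)=\alpha(\gamma)+jk\langle v,\gamma\rangle\,\alpha(v)\,.
\end{equation}
This map preserves $E_v$, and hence $\mu_v$. For every $J$ we therefore have
\begin{equation}
\int d\mu_v\,\ee(\alpha(\gamma))=\int d\mu_v\,\ee(\alpha(\gamma))\,\frac1J\sum_{j=1}^J\ee\big(jk\langle v,\gamma\rangle\alpha(v)\big)\,.
\end{equation}
If $\langle v,\gamma\rangle\neq0$, the average over $j$ tends to zero at each point of $E_v$. By dominated convergence,
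\begin{equation}\label{vanish}
\int d\mu_v\,\ee(\alpha(\gamma))=0\qquad\text{whenever }\langle v,\gamma\rangle\neq0\,.
\end{equation}
Equivalently, $\mu_v$ is invariant under the flow $\alpha\to\alpha+t\langle v,\cdot\rangle$ with $t\in\R$.

Suppose $\langle v,v'\rangle\neq0$. Along each flow line, $\alpha(v')$ is rational for only countably many $t$. Averaging over $t$ shows that $\mu(E_v\setminus E_{v'})=0$, and the same holds with $v$ and $v'$ exchanged. By (b), all the $E_v$ agree up to null sets. By (a), their countable union is the set of irrational points of $\T$.

Hence every $\mu_v$ equals the restriction $\nu$ of $\mu$ to the irrational points. By (a) and \eqref{vanish}, all Fourier coefficients of $\nu$ with $\gamma\neq0$ vanish, so $\nu$ is a multiple of the Haar measure. The rest of $\mu$ lives on the countable set of rational points, where it is constant on each orbit. This proves the statement.

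The Gauss law of the Haar measure is $1$ for $\gamma=0$ and $0$ otherwise, and $0$ is congruent only to itself. Combined with Section \ref{sec:congruence}, this gives
\begin{equation}\label{criterion}
\lambda_\cD(\gamma)=\lambda_\cD(\gamma')\ \text{ for all unitary defects }\cD\quad\Longleftrightarrow\quad\gamma\approx\gamma'\,.
\end{equation}

\subsection{Arithmetic and Thin Monodromy}

We now prove (III), so let $r\geq2$. We write $\Sp[N]$ for the subgroup of $\Sp(2r,\Z)$ that is trivial modulo $N$, and use the facts (A1)--(A4) of Appendix \ref{app}.

Suppose $\Gamma$ has finite index. By (A2), it contains some $\Sp[N]$. Let $\gamma\approx\gamma'$ be nonzero. Congruent charges are divisible by the same integers, so $\gamma=dv$ and $\gamma'=dv'$ with $v$ and $v'$ primitive. Applying \eqref{approx} modulo $dN$ gives $g\in\Gamma$ with $gv\equiv v'$ mod $N$. By (A4), some $h\in\Sp[N]\subset\Gamma$ satisfies $hgv=v'$. Thus $\gamma'\in\Gamma\gamma$, and the Gauss laws are complete.

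Conversely, suppose the Gauss laws are complete, and let $N_0$ be as in (A1). For every $h\in\Sp[N_0]$, (A1) gives $h\delta\approx\delta$. By \eqref{criterion} and completeness, $h\delta=g\delta$ for some $g\in\Gamma$. It follows that
\begin{equation}
h\,T_\delta^{kN_0}h^{-1}=T_{h\delta}^{kN_0}=g\,T_\delta^{kN_0}g^{-1}\in\Gamma\,.
\end{equation}
So $\Gamma$ contains the normal subgroup of $\Sp[N_0]$ generated by $T_\delta^{kN_0}$. This subgroup is infinite, and by (A3) it has finite index. Hence $\Gamma$ is arithmetic, which proves (III). Transvections are also the basis of the arithmeticity criterion in \cite{SV}.

For thin $\Gamma$, the argument produces a charge $\delta'\approx\delta$ outside $\Gamma\delta$. The conservation of the orbit forbids any process that turns the isolated dyon $\delta$ into $\delta'$. The projector onto $\Gamma\delta$ is accordingly a topological operator on spheres. However, every unitary defect has the same eigenvalue on $\delta$ and $\delta'$. The projector is therefore not a linear combination of such defects, nor a limit of linear combinations.

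\section{Applications}\label{sec:applications}

\subsection{The Quintic}

The vector multiplet sector of type IIA string theory on the quintic has $r=2$. We treat gravity as a background and remove the conifold and Gepner points from the moduli space. The charges are classes in the numerical K-theory of the quintic, and the Dirac pairing is the Euler form. For the line bundles $\delta_n=[\mathcal{O}(n)]$, the Riemann-Roch theorem gives
\begin{equation}
\langle\delta_j,\delta_{j+n}\rangle=\tfrac56\,n(n^2+5)\,,
\end{equation}
which is $5$ for $n=1$ and $15$ for $n=2$.

The group $\Gamma$ is generated by tensoring with $\mathcal{O}(1)$ and by the conifold monodromy $T_{\delta_0}$. It therefore contains every $T_{\delta_n}$. It is Zariski dense \cite{BH}, and Brav and Thomas proved that $\Gamma\cong\Z*\Z_5$ \cite{BT}.

Define $z=\delta_{-1}-3\delta_0+\delta_1$. Then $\langle\delta_0,z\rangle=-5+5=0$ and $\langle\delta_1,z\rangle=-15+15=0$. We compare the D6-brane charge $\delta_0$ with
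\begin{equation}
\delta'=\delta_0-25z\,.
\end{equation}
Since $\mathrm{ch}(z)=H^2-1$, these are the two charges in \eqref{pair}. We regard them as probes, and make no claim about the stability of a bound state with charge $\delta'$.

\subsubsection*{The two charges are congruent}

Write $(A,B,C)$ for $A\delta_0+B\delta_1+Cz$. Then
\begin{equation}
T_{\delta_0}^s(A,B,C)=(A-5sB,\,B,\,C)\,,\qquad T_{\delta_1}^s(A,B,C)=(A,\,B+5sA,\,C)\,.
\end{equation}
Using $\delta_{-1}=(3,-1,1)$, we also have
\begin{equation}
T_{\delta_{-1}}^5\delta_0=\delta_0-25\delta_{-1}=(-74,25,-25)\,.
\end{equation}

Fix $N$. Choose $s_1$ such that $A_1=-74-125s_1$ is coprime to $N$. This is possible by the Chinese remainder theorem, because $\gcd(74,125)=1$. Choose $s_2$ with $s_2A_1\equiv-4$ mod $N$, and set $s_3=-3-5s_1$, so that $A_1-25s_3=1$. Modulo $N$, the last entry stays equal to $-25$, while the first two transform as
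\begin{equation}
(-74,25)\xrightarrow{\ T_{\delta_0}^{s_1}\ }(A_1,25)\xrightarrow{\ T_{\delta_1}^{s_2}\ }(A_1,5)\xrightarrow{\ T_{\delta_0}^{s_3}\ }(1,5)\xrightarrow{\ T_{\delta_1}^{-1}\ }(1,0)\,.
\end{equation}
The result is $(1,0,-25)=\delta'$. Hence $\delta'\approx\delta_0$, and by \eqref{criterion} every Gauss law takes the same value on the two charges.

\subsubsection*{The two charges lie in different orbits}

Suppose $\delta'=g\delta_0$ with $g\in\Gamma$. Then $T_{\delta'}\in\Gamma$. Since $\langle\delta_0,\delta'\rangle=0$, it commutes with $T_{\delta_0}$, and
\begin{equation}
T_{\delta_0}^sT_{\delta'}^t(\gamma)=\gamma-s\langle\delta_0,\gamma\rangle\delta_0-t\langle\delta',\gamma\rangle\delta'\,.
\end{equation}
The two charges are linearly independent, so this map is the identity only for $s=t=0$. Thus $\Gamma$ contains $\Z^2$. But $\Z*\Z_5$ has a free subgroup of finite index, and so it cannot contain $\Z^2$. Hence $\delta'\notin\Gamma\delta_0$. Because $T_{-v}=T_v$, the same argument excludes $-\delta'$, so charge conjugation does not relate the two charges either.

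The quintic is one of fourteen hypergeometric one-parameter models. All fourteen have Zariski dense monodromy containing a transvection. Seven are thin \cite{BT} and seven are arithmetic \cite{SV,Singh}. By (III), the Gauss laws are complete in exactly the latter seven.

\subsection{Completeness Hypothesis}

In quantum gravity, a complete spectrum of charges is expected to be equivalent to the absence of generalized global symmetries \cite{RS,HMMRRV}. This was discussed for axion-Maxwell theory in \cite{CLS}. One might worry that the equivalence fails for thin monodromy, where the Gauss laws miss a selection rule. We now show that it holds for every $\Gamma$.

Add dynamical particles, and let $\Lambda_0\subset\Lambda$ be generated by their charges and the monodromy images of these charges. A defect that remains topological must act trivially on lines that can end, so $\lambda_\cD=1$ on $\Lambda_0$. By \eqref{main}, $\mu$ is then supported on the annihilator $\Lambda_0^\perp\subset\T$. Conversely, for such a measure $\cD_\mu$ depends only on the flux modulo $\Lambda_0$, which is still conserved.

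If $\Lambda_0=\Lambda$, only the trivial Gauss law survives. If $\Lambda_0\neq\Lambda$, the group $\Lambda/\Lambda_0$ has a nontrivial character of finite order. Its orbit is finite and lies in $\Lambda_0^\perp$, so it defines a surviving defect with a nontrivial Gauss law. We conclude that the particle charges generate $\Lambda$ if and only if no nontrivial Gauss law remains.

\section{Summary and Outlook}\label{sec:summary}

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Monodromy & Extremal invariant measures & Complete?\\
\hline
Axion shifts & uniform on cosets of $H_a$ & yes, in every genus\\
Solvable up to finite index & ergodic measures & yes\\
Arithmetic, $r\geq2$ & rational orbits and Haar & yes\\
Thin with a transvection, $r\geq2$ & rational orbits and Haar & no\\
\hline
\end{tabular}
\caption{The Gauss laws of \eqref{L}, and whether they distinguish all conserved charges.}
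\label{table}
\end{table}

A Gauss law in the theory \eqref{L} is an average of ordinary Gauss laws over a monodromy-invariant measure, and unitarity allows nothing else. Defects with finitely many vacua measure the orbit of a charge modulo every integer. Whether this determines the orbit itself depends on $\Gamma$, as shown in Table \ref{table}.

Some questions remain open:
\begin{itemize}
\item We have classified the eigenvalues of defects on spheres. Junctions between defects and lines carry more information, and we have not determined whether they distinguish the two charges in \eqref{pair}.
\item The congruence test of Section \ref{sec:congruence} applies to every $\Gamma$. We have not reduced it to a simple criterion for $r=1$, or for thin groups without transvections.
\item A coupling of the photons to a topological current of the scalars adds a source to $d\cF=0$. It would be useful to extend (I) to that case, and to the Page charges of string and M-theory.
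\end{itemize}

\appendix

\section{Facts about $\Sp(2r,\Z)$}\label{app}

We use three published theorems and one elementary lemma.

\begin{itemize}
\item[(A1)] \emph{Strong approximation} \cite{MVW,Nori}. If $\Gamma\subset\Sp(2r,\Z)$ is Zariski dense, there is an $N_0$ such that, for every $N$, the image of $\Gamma$ modulo $N$ contains the image of $\Sp[N_0]$.

\item[(A2)] \emph{Congruence subgroup property} \cite{BMS}. For $r\geq2$, every subgroup of finite index in $\Sp(2r,\Z)$ contains some $\Sp[N]$.

\item[(A3)] \emph{Normal subgroup theorem} \cite{Margulis}. For $r\geq2$, every infinite normal subgroup of $\Sp[N]$ has finite index.

\item[(A4)] If $v$ and $v'$ are primitive and $v\equiv v'$ mod $N$, then $v'=hv$ for some $h\in\Sp[N]$.
\end{itemize}

To prove (A4), recall that any primitive vector extends to a symplectic basis. Hence $v'=h_0v$ for some $h_0\in\Sp(2r,\Z)$, and $h_0$ fixes $v$ modulo $N$. Choose $v^*$ with $\langle v,v^*\rangle=1$, and let $\Lambda'$ be the orthogonal complement of $v$ and $v^*$. Over either $\Z$ or $\Z_N$, every symplectic map that fixes $v$ is the product of an element of $\Sp(\Lambda')$ and a map
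\begin{equation}
v\mapsto v\,,\qquad v^*\mapsto v^*+x+tv\,,\qquad y\mapsto y+\langle x,y\rangle v\quad(y\in\Lambda')\,,
\end{equation}
with $x\in\Lambda'$ and $t$ a scalar. Both factors lift from $\Z_N$ to $\Z$, since $\Sp(2r-2,\Z)\to\Sp(2r-2,\Z_N)$ is onto. So there is an $s\in\Sp(2r,\Z)$ with $sv=v$ and $s\equiv h_0$ mod $N$. The element $h=h_0s^{-1}$ lies in $\Sp[N]$ and maps $v$ to $v'$.

\end{document}
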